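\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\acts}{\curvearrowright}
\newcommand{\ind}{\mathrel{\perp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
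\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{A short proof that all mixed identities are singular\\ in groups with no algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marimon and Pinsker that a group has only singular mixed identities if it acts with no algebraicity or, more generally, on an infinite-dimensional higher Neumann modular pregeometry. We obtain their full statement, including the density of non-solutions, by an induction on the word which maintains a single equation between dimensions. For actions with no algebraicity, this equation just says that certain finite sets are disjoint.

By a separate argument, based on Ramsey's theorem, we reach the same conclusion for all oligomorphic permutation groups. This proves a conjecture of Bodirsky, Schneider, and Thom.
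\end{abstract}

\section{Introduction}\label{sect:intro}

An equation over a group $G$ is given by a word $w$ in variables $x_1,\dots,x_r$ and constants from $G$. One of the first things to ask about the equation $w=1$ is whether it can fail. If it holds for all values of the variables in $G$, then $w$ is a \textbf{mixed identity} of $G$. Even very rich groups have non-trivial mixed identities: $\Sym(\mathbb N)$ satisfies $[\tau,x]^6=1$ for every transposition $\tau$. This word is \textbf{singular}, in that it cancels completely once its constants are deleted. Words which do not are called \textbf{regular}, and one expects that a sufficiently rich permutation group has no regular mixed identity.

For words without constants, two notions of richness have long been known to suffice. An action $G\acts\Omega$ on an infinite set has \textbf{no algebraicity} if the pointwise stabiliser of each finite set has only infinite orbits outside that set. It is \textbf{oligomorphic} if $G$ has finitely many orbits on $\Omega^m$ for each $m$. Non-trivial laws were excluded by Ab\'ert~\cite{abert} in the first case and by Macpherson~\cite{macpherson} in the second. Words with constants have been studied over highly transitive groups~\cite{hullosin}, symmetric groups~\cite{st}, and linear groups~\cite{bradford, best}. Bodirsky, Schneider, and Thom treated many oligomorphic examples and proposed the following.

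\begin{conjecture}[cf.~{\cite[Conjecture 1]{bst}}]\label{conj}
No oligomorphic permutation group has a regular mixed identity.
\end{conjecture}

Marimon and Pinsker~\cite{mp} recently extended Ab\'ert's theorem to all regular words. Their result applies, among many other groups, to $\Aut(\mathbb Q;<)$, to Thompson's groups, and to weakly branch groups. Its general form, whose terminology we recall in Section~\ref{sect:prelims}, also covers linear groups of infinite dimension. The purpose of this paper is to give a simpler proof of that general form.

\begin{thmx}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}; due to~\cite{mp}]\label{mainthm}
Suppose that $G\acts\Omega$ has no algebraicity or, more generally, that $\Omega$ carries a $G$-invariant infinite-dimensional higher Neumann modular pregeometry. Then for every regular word $w$, the set
\[\{\bar g\in G^r \mid w(\bar g)\neq 1\}\]
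is dense in $G^r$ in the topology of pointwise convergence. In particular, $G$ has only singular mixed identities.
\end{thmx}

We keep the guiding idea of~\cite{mp}. One follows a point through the word, labels each position by the element of the free group read so far, and keeps suitable translates of differently labelled points independent. The distinction between forced and free steps is also theirs. The difficulty is that a point chosen early can force the position of a point reached much later. In~\cite{mp} this is met by attaching to each point its own ``foreseeable future'', computed from the unread part of the word, and by carrying a family of relative independence conditions on the closures of these futures through the construction. We avoid this apparatus by three changes.
\begin{itemize}
\item We prove a stronger statement, in which all points are translated by \emph{one arbitrary} finite set $\Sigma\subseteq G$, unrelated to the word. A constant $\gamma$ is then dealt with by applying the induction hypothesis to $\Sigma\cup\Sigma\gamma$, and the step for a variable does not involve the constants. This replaces the paths, foreseeable futures, and foreseeable closures of~\cite[Definition 3.5]{mp}, as well as the verification that they evolve correctly.
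\item The invariant is one equation, stating that dimensions add up. We need no independence over a base, and hence none of its calculus. Modularity enters once, through its defining formula.
\item As in Ab\'ert's proof for laws~\cite{abert}, we work with actual group elements and correct them by elements of a stabiliser. No sequences encoding partial maps are needed, and a variable and its inverse are handled together.
\end{itemize}
The entire induction is Lemma~\ref{lem:main}. The only results we take for granted in proving Theorem~\ref{thm:main} are the elementary properties of bases in a pregeometry.

We complement Theorem~\ref{mainthm} with a second short argument, independent of the first, which allows arbitrary algebraicity when there are few orbits. As far as we know, this result is new.

\begin{thmx}[Theorem~\ref{thm:oligo}]\label{mainthm:oligo}
The conclusion of Theorem~\ref{mainthm} holds for every oligomorphic action $G\acts\Omega$. In particular, Conjecture~\ref{conj} is true.
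\end{thmx}

\section{Preliminaries}\label{sect:prelims}

\subsection{Mixed identities}

Let $F_r$ be the free group on $x_1,\dots,x_r$, and let $e$ be its identity element.

\begin{definition}
A \textbf{word} over $G$ is a string $w=s_n\cdots s_1$, with $n\geq0$, in which each letter is either a constant $\gamma\in G$ or one of $x_1^{\pm1},\dots,x_r^{\pm1}$. For $0\leq k\leq n$ we put $w_k:=s_k\cdots s_1$. For $\bar g\in G^r$, we obtain $w(\bar g)\in G$ by substituting $g_i$ for $x_i$. Deleting the constants of $w$ gives an element $\rk(w)\in F_r$, called its \textbf{freeness rank} in~\cite{mp}. The word is \textbf{singular} if $\rk(w)=e$, and \textbf{regular} otherwise.
\end{definition}

Every element of $G*F_r$ is represented by a word. We never need words to be reduced.

\subsection{Group actions}

Let $G\acts\Omega$. We write $G_B$ for the pointwise stabiliser of $B\subseteq\Omega$, and $\Sigma A:=\{\sigma a\mid \sigma\in\Sigma,\ a\in A\}$ for $\Sigma\subseteq G$ and $A\subseteq\Omega$. The \textbf{topology of pointwise convergence} on $G^r$ has as a basis the sets $f_1G_B\times\dots\times f_rG_B$, where $f_1,\dots,f_r\in G$ and $B$ is finite.

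\begin{observation}[{cf.~\cite[Lemma 5.5]{mp}}]\label{obs:density}
To show that the non-solutions of every regular word are dense, it suffices to find, for each regular $w$ and each finite $B\subseteq\Omega$, some $\bar g\in(G_B)^r$ with $w(\bar g)\neq1$. Indeed, applying this to the regular word $w(f_1x_1,\dots,f_rx_r)$ gives a non-solution of $w=1$ in $f_1G_B\times\dots\times f_rG_B$.
\end{observation}

\subsection{Closure operators}

A \textbf{pregeometry} $(\Omega,\cl)$ is a set with a closure operator of finite character which satisfies exchange: $a\in\cl(A\cup\{b\})\setminus\cl(A)$ implies $b\in\cl(A\cup\{a\})$. Every independent subset of a set $A$ extends to a basis of $A$, and all bases of $A$ have the same size $\dim A=\dim\cl(A)$; see~\cite[Appendix C]{tz}. The pregeometry is \textbf{$G$-invariant} if $\cl(gA)=g\cl(A)$ for all $g\in G$ and $A\subseteq\Omega$. It is \textbf{modular} if
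\[\dim(X\cup Y)+\dim(X\cap Y)=\dim X+\dim Y\]
for all closed $X,Y$. We write $A\ind C$ for $\cl(A)\cap\cl(C)=\cl(\emptyset)$.

\begin{definition}[\cite{mp}]\label{def:hn}
A $G$-invariant pregeometry is \textbf{higher Neumann} if for all finite $C,D\subseteq\Omega$, all finite $\Sigma\subseteq G$, and all $b\in\Omega$ with $b\ind D$, there is $h\in G_D$ such that $\Sigma hb\ind C$.
\end{definition}

The premise $b\ind D$ holds whenever $b\notin\cl(D)$. For if $c\in\cl(b)\cap\cl(D)$ were outside $\cl(\emptyset)$, exchange would give $b\in\cl(c)\subseteq\cl(D)$.

\begin{definition}
By a \textbf{family} we mean an indexed collection $(A_u)$ of finite subsets of $\Omega$, all but finitely many of them empty. It is \textbf{direct} if
\[\dim\bigcup_u A_u=\sum_u\dim A_u\;.\]
\end{definition}

The inequality $\leq$ holds for every family. In a vector space, a family is direct when the sum of the spans is direct, and the next fact lists three familiar properties of direct sums.

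\begin{fact}\label{fact:direct}
Let $(A_u)$ be a direct family in a pregeometry, and let $t$ be an index.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every family $(D_u)$ with $D_u\subseteq\cl(A_u)$ for all $u$ is direct.
\item If $D_u\subseteq A_u$ for all $u$, and $b\in A_t\cap\cl(\bigcup_uD_u)$, then $b\in\cl(D_t)$.
\item If the pregeometry is modular and $P$ is finite with $P\ind\bigcup_uA_u$, then the family remains direct when $P$ is added to $A_t$.
\end{enumerate}
\end{fact}
\begin{proof}
(a) Extend a basis $I_u$ of $D_u$ to a basis $J_u$ of $\cl(A_u)$. Then $\dim\bigcup_uJ_u=\sum_u|J_u|$, so the $J_u$ are pairwise disjoint with independent union. The same therefore holds for the $I_u$.

(b) By (a), the family $(D_u)$ is direct both before and after adding $b$ to $D_t$. The dimension of its union does not change, so neither does that of $D_t$.

(c) Modularity gives $\dim(P\cup\bigcup_uA_u)=\dim P+\sum_u\dim A_u\geq\dim(P\cup A_t)+\sum_{u\neq t}\dim A_u$.
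\end{proof}

\section{Proof of the Main Theorem}\label{sect:proof}

\subsection{Strategy and notation}

In this section $(\Omega,\cl)$ is a $G$-invariant infinite-dimensional higher Neumann modular pregeometry. A reader interested only in actions with no algebraicity may take $\cl(A)=A$. Then ``direct'' means ``pairwise disjoint'', Fact~\ref{fact:direct} is obvious, and higher Neumann holds because an infinite orbit is not contained in the finite set $\Sigma^{-1}C$.

Fix a finite set $B\subseteq\Omega$. We sort the points visited along a word by freeness rank, and treat $B$ as one further class.

\begin{definition}
Let $w=s_n\cdots s_1$ be a word, $\bar g\in(G_B)^r$, and $a\in\Omega$. The \textbf{layers} of $(w,\bar g,a)$ are the sets
\[A_u:=\{w_k(\bar g)a\mid 0\leq k\leq n,\ \rk(w_k)=u\}\quad\text{for }u\in F_r,\qquad\text{and}\qquad A_*:=B\;.\]
The group $F_r$ acts on the index set $F_r\cup\{*\}$ by left multiplication, fixing $*$.
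\end{definition}

If $w$ is regular, then $a$ and $w(\bar g)a$ belong to layers with different indices. So our aim is to make the layers direct. The induction goes through once we ask the same of their translates by an arbitrary finite set.

\subsection{The actual proof}

\begin{lemma}\label{lem:main}
For every word $w$ and every finite $\Sigma\subseteq G$ containing $1$, there are $\bar g\in(G_B)^r$ and $a\in\Omega\setminus\cl(\emptyset)$ such that $(\Sigma A_u)$ is direct, where the $A_u$ are the layers of $(w,\bar g,a)$.
\end{lemma}
\begin{proof}
We use induction on the number of letters of $w$, for all $\Sigma$ simultaneously. Suppose that $w$ is empty. Higher Neumann, applied with $D=\emptyset$ to any point outside $\cl(\emptyset)$, gives $a\notin\cl(\emptyset)$ with $\Sigma a\ind\Sigma B$. By Fact~\ref{fact:direct}(c), this $a$ works with any $\bar g\in(G_B)^r$.

Now let $w=sv$, where $s$ is a letter. Apply the induction hypothesis to $v$, with the set $\Sigma\cup\Sigma s$ if $s$ is a constant, and with $\Sigma$ otherwise. Let $\bar g$ and $a$ be the result, and let $A_u$ denote the layers of $(v,\bar g,a)$. Put $t:=\rk(v)$ and $b:=v(\bar g)a\in A_t$. Passing from $v$ to $w$ adds the single point $s(\bar g)b$ to the layer with index $\rk(w)$.

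If $s$ is a constant, then $\rk(w)=t$ and $\Sigma sb\subseteq(\Sigma\cup\Sigma s)A_t$, so we are done by Fact~\ref{fact:direct}(a).

Otherwise $s=x_i^\epsilon$ with $\epsilon=\pm1$, and $\rk(w)=st$. Set
\[f:=g_i^\epsilon,\qquad D_u:=\{c\in A_u\mid fc\in A_{su}\},\qquad D:=\bigcup_uD_u\;.\]

\textbf{Case 1:} $b\in\cl(D)$. Since $1\in\Sigma$, Fact~\ref{fact:direct}(b) gives $b\in\cl(D_t)$. By invariance,
\[\Sigma fb\subseteq\cl(\Sigma fD_t)\subseteq\cl(\Sigma A_{st})\;,\]
and we are done by Fact~\ref{fact:direct}(a).

\textbf{Case 2:} $b\notin\cl(D)$. Higher Neumann, applied to the finite set $\Sigma f$, gives $h\in G_D$ with
\[\Sigma fhb\ind\bigcup_u\Sigma A_u\;.\]
Replace $g_i$ by $(fh)^\epsilon$, so that $s$ now evaluates to $fh$. This element lies in $G_B$ because $B=D_*\subseteq D$. The replacement changes none of the points $v_k(\bar g)a$. Indeed, by the definition of $D$, each letter $s$ of $v$ takes some $c\in D$ to $fc$, and each letter $s^{-1}$ of $v$ takes $fc$ to $c$ for some $c\in D$; and for such $c$ we have $fhc=fc$. Hence the layers for $w$ are the $A_u$, with $fhb$ added to $A_{st}$, and we are done by Fact~\ref{fact:direct}(c).
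\end{proof}

\begin{theorem}[{\cite[Theorem 3.8]{mp}}]\label{thm:main}
Let $G\acts\Omega$, and let $(\Omega,\cl)$ be a $G$-invariant infinite-dimensional higher Neumann modular pregeometry. For every regular word $w$ over $G$, the set $\{\bar g\in G^r\mid w(\bar g)\neq1\}$ is dense in $G^r$ in the topology of pointwise convergence. In particular, $G$ has only singular mixed identities.
\end{theorem}
\begin{proof}
Given a regular $w$ and a finite $B$, take $\bar g\in(G_B)^r$ and $a$ from Lemma~\ref{lem:main} for $\Sigma=\{1\}$. The points $a\in A_e$ and $w(\bar g)a\in A_{\rk(w)}$ lie outside $\cl(\emptyset)$, and $\rk(w)\neq e$. By Fact~\ref{fact:direct}(a), $\dim\{a,w(\bar g)a\}=2$. So $w(\bar g)$ moves $a$, and Observation~\ref{obs:density} applies.
\end{proof}

\begin{remark}
We did not assume that the action is faithful. Modularity was used only in Fact~\ref{fact:direct}(c), to turn $\ind$ into additivity of dimension. The theorem therefore holds without modularity if the conclusion of Definition~\ref{def:hn} is replaced by $\dim(\Sigma hb\cup C)=\dim(\Sigma hb)+\dim C$.
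\end{remark}

\section{Higher Neumann modular pregeometries: examples}\label{sect:examples}

For completeness, we check the hypotheses in the cases listed in~\cite[Corollary 4.5]{mp}. The argument for linear groups specialises that of~\cite[Lemma 4.3]{mp}.

For finite $D$, let $\acl(D)$ be the union of the finite $G_D$-orbits, and extend $\acl$ to all sets by finite character. It is \textbf{locally finite} if finite sets have finite closure, and \textbf{degenerate} if $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all non-empty $A$. If the action has no algebraicity, then $\acl(A)=A$ for all $A$.

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds for:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every action for which $\acl$ is locally finite and forms an infinite-dimensional degenerate pregeometry, and so for every action with no algebraicity;
\item the natural actions of $\GL(V)$ and $\PGL(V)$, for $V$ an infinite-dimensional vector space over any field.
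\end{enumerate}
\end{corollary}
\begin{proof}
Degenerate pregeometries, linear span, and projective closure are modular, so only Definition~\ref{def:hn} needs checking. Let $C,D,\Sigma,b$ be as given there. If $b\in\cl(\emptyset)$, then $h=1$ works. Otherwise, $b\ind D$ gives $b\notin\cl(D)$.

(1) The orbit $G_Db$ is infinite, so it contains a point $hb$ outside the finite set $\Sigma^{-1}\acl(C)$. Then $\sigma hb\ind C$ for each $\sigma\in\Sigma$, and degeneracy yields $\Sigma hb\ind C$.

(2) Let $W$ be a complement of the span of $C$ in $V$. The subspace $\bigcap_{\sigma\in\Sigma}\sigma^{-1}W$ has finite codimension, so it contains a vector $b'$ outside the span of $D$. Some $h\in\GL(V)_D$ sends $b$ to $b'$. Then $\Sigma hb\subseteq W$, and so $\Sigma hb\ind C$. For $\PGL(V)$, apply this to representatives in $V$ and in $\GL(V)$.
\end{proof}

\section{Oligomorphic actions}\label{sect:oligo}

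When there are finitely many orbits on tuples, we can choose $g_1,\dots,g_r$ all at once, in such a way that they commute with the constants along the path of one point. Marimon and Pinsker arrange this for micro-supported actions by using elements with disjoint supports~\cite[Section 5]{mp}, and equation~\eqref{eq:track} below is modelled on their computation. We instead shift an indiscernible sequence, in the manner of Ehrenfeucht and Mostowski~\cite{em}. We use two classical results.

\begin{fact}[Ramsey~\cite{ramsey}]\label{fact:ramsey}
If the $m$-element subsets of $\mathbb N$ are coloured with finitely many colours, then there is an infinite subset of $\mathbb N$ all of whose $m$-element subsets have the same colour.
\end{fact}

\begin{fact}[{see~\cite{cr}}]\label{fact:order}
There is a linear order on $F_r$ such that $u<u'$ implies $yu<yu'$ for all $y\in F_r$.
\end{fact}

\begin{theorem}\label{thm:oligo}
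Let $G\acts\Omega$ be an oligomorphic action on an infinite set. For every regular word $w$ over $G$, the set $\{\bar g\in G^r\mid w(\bar g)\neq1\}$ is dense in $G^r$ in the topology of pointwise convergence.
\end{theorem}
\begin{proof}
We verify the condition of Observation~\ref{obs:density}. Let $w=s_n\cdots s_1$ be regular and let $B\subseteq\Omega$ be finite. Put
\[u_k:=\rk(w_k),\qquad \xi_k:=w_k(1,\dots,1),\qquad T:=\{u_0,\dots,u_n\},\qquad m:=|T|\;.\]
We may assume that $\xi_n=1$, since otherwise $\bar g=(1,\dots,1)$ works.

Take distinct points $p_0,p_1,\ldots\in\Omega$. Colour each set $\{j_1<\dots<j_m\}\subseteq\mathbb N$ by the $G$-orbit of the tuple consisting of a fixed enumeration of $B$ followed by $(\xi_kp_{j_l})_{0\leq k\leq n,\,1\leq l\leq m}$. There are finitely many colours. By Fact~\ref{fact:ramsey}, after passing to a subsequence we may assume that there is only one.

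Order $F_r$ as in Fact~\ref{fact:order}. Choose a strictly increasing map $\varphi\colon T\cup x_1T\cup\dots\cup x_rT\to\mathbb N$, and put $a_u:=p_{\varphi(u)}$. The sets $\varphi(T)$ and $\varphi(x_iT)$ have the same colour, and $u\mapsto x_iu$ is the increasing bijection from $T$ to $x_iT$. Hence there is $g_i\in G_B$ with
\begin{equation}\label{eq:shift}
g_i\,\xi_ka_u=\xi_ka_{x_iu}\qquad\text{for all }u\in T\text{ and }0\leq k\leq n\;.
\end{equation}
We claim that for all $0\leq k\leq n$,
\begin{equation}\label{eq:track}
w_k(\bar g)\,a_e=\xi_ka_{u_k}\;.
\end{equation}
This is clear for $k=0$, and we proceed by induction. If $s_k$ is a constant, then $\xi_k=s_k\xi_{k-1}$ and $u_k=u_{k-1}$, which gives the claim. Otherwise $\xi_k=\xi_{k-1}$, and we apply~\eqref{eq:shift} with $u=u_{k-1}$ if $s_k=x_i$, and with $u=u_k$ if $s_k=x_i^{-1}$.

Since $\xi_n=1$ and $u_n\neq e$, we conclude that $w(\bar g)a_e=a_{u_n}\neq a_e$.
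\end{proof}

\end{document}
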